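# Arbitrarily Small Deformations of Bose and Fermi Fields without Deforming Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formal deformations of a Weyl or Clifford algebra can be undone by a change of generators close to the identity. We show that this rigidity has no operator counterpart that is uniform in the number of modes. For every $\varepsilon>0$ we construct creators and annihilators, covariant under any prescribed group, which obey the canonical relations up to $\varepsilon$ in operator norm for all normalized test functions. They nevertheless lie at distance at least $\sqrt2-1$ from every exact Bose or Fermi field, on the same or on any larger Hilbert space. For fermions they can be finite matrices, and for bosons a variant lies at infinite distance. In the positive direction, every approximate Fermi field with a tracial state has an approximate Fock vacuum, with error $3\varepsilon$ for any number of modes. Without a trace this fails too.

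## I. Introduction

Deformed commutation relations have been proposed as a way of bringing quantum group symmetry [1,2], or small violations of statistics [3], into field theory and condensed matter physics. The first question about such a proposal is whether it describes anything other than ordinary bosons or fermions. At the level of formal power series it does not. Weyl and Clifford algebras are rigid [4,5], so deformed generators can be written as $A=a+O(h)$ in terms of undeformed ones. Such a change of generators is called a *deforming map* [6]. Fiore [7] constructed deforming maps from Drinfel'd twists and began to study them as maps between operators. The deformed Fock representations he considered turned out to describe ordinary particles.

A simple example is the Reshetikhin twist [8] of two species with number operators $N_1,N_2$:

$$A_1^+=a_1^+,\qquad A_2^+=Wa_2^+W^*,\qquad W=e^{\mathrm ihN_1N_2}.\tag{I.1}$$

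Each species stays canonical, and exchanging two different particles produces an extra phase $e^{\mathrm ih}$.

We ask whether rigidity is a general fact about operators. Suppose that, for all test functions $f,g$,

$$\big\|[A(f),A^+(g)]_\mp-\langle f,g\rangle\big\|\le\varepsilon\|f\|\|g\|,\qquad \big\|[A^+(f),A^+(g)]_\mp\big\|\le\varepsilon\|f\|\|g\|.\tag{I.2}$$

Is $A$ within $\delta(\varepsilon)$ of an exact Bose or Fermi field, where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$? We make two stipulations:

1. $\delta$ must not depend on the number of modes, since a field has infinitely many;
2. the exact field may act on a larger Hilbert space, and need be neither of Fock type nor covariant.

Enlarging the space is known to remove topological obstructions such as that of Ref. [9]. Haagerup and Rørdam [10] showed that position and momentum, taken with infinite multiplicity, are bounded perturbations of commuting operators. Gerhold and Shalit [11] showed that $d$ unitaries which commute up to prescribed phases, with error $\varepsilon$, lie within $(d-1)\sqrt\varepsilon$ of a compression of an exact solution. Chao, Reichardt, Sutherland and Vidick [12] separated $n$ almost independent qubits at cost $O(n\varepsilon)$. Both bounds grow with the number of generators.

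The familiar nontrivial deformations, on the other hand, do not satisfy (I.2) with small $\varepsilon$. The low-dimensional examples of Ref. [12] use overcomplete sets of modes. The quons of Ref. [3], whose $C^*$-algebras were studied in Refs. [13,14], have $\|A^+(f)^2\|\ge\frac12\|f\|^2$ however close $q>-1$ is to $-1$. We know of no earlier result that decides the question.

In this work we show that the answer is negative for both statistics (Theorem 2). The method is to reverse the exchange sign as in (I.1), but only on states that no pair of test functions can create. These are states of two particles and a finite auxiliary system. They are entangled, although they are separable between either particle and the rest (Section II). States with these separability properties go back to Refs. [15,16], and the use of extensions to detect entanglement is as in Ref. [17].

We define the twisted operators in Section III and prove (I.2) for them in Section IV. In Section V we show that the reversed sign survives small perturbations and arbitrary enlargements of the Hilbert space. In Section VI we prove that for fermions the existence of a vacuum is stable in the presence of a trace (Theorem 3), and not in general (Theorem 4).

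Thus no bound on the violation of the canonical relations, however small, guarantees that a field is close to an ordinary one. Our examples have a degenerate vacuum and are not given by a constant $R$-matrix, so they do not conflict with Ref. [7]. We have not tried to minimize their number of modes.

## II. Preliminaries and notation

### II.1 Fields and deforming maps

Upper signs refer to the Weyl case, lower signs to the Clifford case, and $[x,y]_\mp=xy\mp yx$. Scalar products are antilinear in the first argument.

A *field* $A$ over a complex Hilbert space $\mathfrak h$ consists of operators $A^+(f)$, linear in $f\in\mathfrak h$, and their formal adjoints $A(f)$. They act on a common invariant dense subspace $\mathcal D$ of a Hilbert space $\mathcal H$. We write $A^\#$ for either $A$ or $A^+$. The *defect* $\operatorname{def}(A)$ is the least $\varepsilon$ for which (I.2) holds.

An *exact field* $c$ is a representation of the canonical anticommutation relations, or the family of closed creators and annihilators of a regular representation of the Weyl relations. For $u,v$ in the domains of all $c^\#(f)$ it satisfies

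$$\langle c(g)u,c^+(f)v\rangle=\pm\langle c(f)u,c^+(g)v\rangle.\tag{II.1}$$

A *deforming map of size $\delta$* for $A$ consists of an exact field $c$ on a Hilbert space $\mathcal K$ and an isometry $I:\mathcal H\to\mathcal K$, mapping $\mathcal D$ into these domains, such that

$$\|c^\#(f)I-IA^\#(f)\|\le\delta\|f\|.\tag{II.2}$$

The infimum of the possible sizes is denoted by $\operatorname{dist}(A)\in[0,\infty]$. The definition covers perturbations of $A$ itself, of $A\otimes1$, and of $A\oplus A'$ for any other field $A'$.

### II.2 A subspace of $\mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^3$

Let $u,v$ be the shift and clock unitaries on $\mathbb C^3$, so that $u^3=v^3=1$ and $vu=e^{2\pi\mathrm i/3}uv$. Every element of the group they generate has cube $1$. Put $\sigma_0=1$, $\sigma_1=u$, $\sigma_2=v$, with indices in $\mathbb Z_3$. Write vectors of $\mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^3$ as $\xi=\sum e_i\otimes e_j\otimes\xi_{ij}$, and define

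$$\mathcal L_0=\{\xi:\ \xi_{ij}=\sigma_{i+j}\,\eta_{j-i}\ \text{ for some }\eta_0,\eta_1,\eta_2\in\mathbb C^3\}.\tag{II.3}$$

Let $q$ be the orthogonal projection onto $\mathcal L_0^\perp$.

**Lemma 1.** *(a) $\mathcal L_0$ has an orthonormal basis of vectors of the form $\xi_{ij}=f_i\zeta_j$, and another of vectors of the form $\xi_{ij}=g_j\zeta_i$, with scalars $f_i,g_j$.*

*(b) There is $\kappa>0$ such that, on five copies of $\mathbb C^3$ labelled $a,b,a',b',c$,*

$$q_{abc}+q_{a'b'c}\ge2\kappa.$$

*Proof.* (a) Define unitaries $T_i$ on $\mathbb C^3\otimes\mathbb C^3$ by $(T_i\eta)_j=\sigma_{i+j}\eta_{j-i}$. Then $\mathcal L_0$ is the range of the isometry $\eta\mapsto3^{-1/2}\sum_ie_i\otimes T_i\eta$. One computes

$$(T_1T_0^{-1}T_2\eta)_j=\sigma_{j+1}\sigma_{j-1}^{-1}\sigma_{j+1}\eta_j,\qquad (T_2T_0^{-1}T_1\eta)_j=\sigma_{j-1}\sigma_{j+1}^{-1}\sigma_{j-1}\eta_j.$$

These agree because $(\sigma_{j+1}\sigma_{j-1}^{-1})^3=1$. Hence $T_0^{-1}T_1$ and $T_0^{-1}T_2$ commute and have a common orthonormal eigenbasis. For $\eta$ in this basis the three vectors $T_i\eta$ are proportional, which gives the first basis of $\mathcal L_0$. The second follows because $\mathcal L_0$ is invariant under $i\leftrightarrow j$.

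(b) The space is finite-dimensional, so it suffices to show that the two kernels intersect trivially. Every $\xi\in\mathcal L_0$ satisfies $\xi_{i+1,j+1}=t_{i+j}\xi_{ij}$, where $t_s=\sigma_{s+2}\sigma_s^{-1}$. Explicitly,

$$t_0=v,\qquad t_1=u^{-1},\qquad t_2=uv^{-1}.$$

Any two of these commute up to a nontrivial cube root of unity, so $[t_s,t_{s'}]$ is invertible for $s\ne s'$.

Let $\Psi$, with components $\Psi_{ij,i'j'}\in\mathbb C^3$, lie in both kernels. Shifting $(i,j)$ and $(i',j')$ in the two possible orders gives $[t_{i+j},t_{i'+j'}]\Psi_{ij,i'j'}=0$. So the components with $i+j\ne i'+j'$ vanish. A shift of $(i,j)$ changes $i+j$ and multiplies the component by a unitary, so the remaining ones vanish too. $\Box$

For $m\ge1$ we put

$$V=C=(\mathbb C^3)^{\otimes m},\qquad\mathcal L=\mathcal L_0^{\otimes m}\subset V\otimes V\otimes C.$$

Taking tensor products of basis vectors shows that $\mathcal L$ also has property (a).

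## III. Twisted covariant creators and annihilators

Let $E\ne0$ be a Hilbert space carrying a unitary representation of a group $G$. Put $\mathfrak k=V\otimes E$ and $\mathfrak h=\mathfrak k\oplus\mathfrak k$. Let $\mathcal H$ be the tensor product of $C$ with the Bose or Fermi Fock space over $\mathfrak h$. Thus

$$\mathcal H=\bigoplus_{k,l\ge0}\mathcal H_{k,l},\qquad\mathcal H_{k,l}=\Pi\big(\mathfrak k^{\otimes k}\otimes\mathfrak k^{\otimes l}\otimes C\big),$$

where $\Pi$ (anti)symmetrizes each of the two species separately. Let $\mathcal D$ be the algebraic direct sum.

For $f,g\in\mathfrak k$, let $|f\rangle$ insert $f$ as a new first factor of species 1, and let $|g\rangle$ insert $g$ as a new first factor of species 2. The undeformed creators act on $\mathcal H_{k,l}$ by

$$a_1^+(f)=\sqrt{k+1}\,\Pi|f\rangle,\qquad a_2^+(g)=(\pm1)^k\sqrt{l+1}\,\Pi|g\rangle,\tag{III.1}$$

and $a_1(f)=\sqrt{k+1}\,\langle f|$ on $\mathcal H_{k+1,l}$.

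Let $q_{ij}^{(t)}$ denote $q$ acting on the $t$-th factor $\mathbb C^3$ of three systems: particle $i$ of species 1, particle $j$ of species 2, and $C$. On the unsymmetrized tensor products define

$$\bar q_{ij}=\frac1m\sum_{t=1}^mq_{ij}^{(t)},\qquad Z_{ij}=\max(0,\,1-\bar q_{ij}/\kappa).\tag{III.2}$$

For a fixed number of particles, write $x\simeq y$ if $\|x-y\|\to0$ as $m\to\infty$. The operators (III.2) act trivially on the factors $E$, so the norms of expressions in them do not depend on $E$.

**Lemma 2.** *(a) The $Z_{ij}$ commute modulo $\simeq$, and $Z_{ij}Z_{i'j'}\simeq0$ whenever $i\ne i'$ and $j\ne j'$.*

*(b) Consider one particle of each species, both labelled $0$. Let $z=\chi(Z_{00})$, where $\chi:[0,1]\to[0,1]$ is continuous and $\chi(0)=0$. Then, as $m\to\infty$,*

$$\big\|\langle f|z|g\rangle\big\|\to0,\qquad\big\|z|f\rangle|g\rangle\big\|\to0,$$

*uniformly in $E$ and in the unit vectors $f,g\in\mathfrak k$. Here $f$ refers to species 1 and $g$ to species 2.*

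*Proof.* (a) Terms with different $t$ commute, so $\|[\bar q_{ij},\bar q_{i'j'}]\|\le2/m$. Hence the $\bar q_{ij}$ generate a commutative subalgebra of the $C^*$-algebra of bounded sequences modulo null sequences. If $i\ne i'$ and $j\ne j'$, Lemma 1(b) gives $\bar q_{ij}+\bar q_{i'j'}\ge2\kappa$. Every character of the subalgebra therefore vanishes on $Z_{ij}$ or on $Z_{i'j'}$.

(b) Let $P_f,P_g$ project the two particles onto $f$ and $g$ respectively, and put $T=P_fzP_g$. Then

$$\big\|\langle f|z|g\rangle\big\|^3=\|T^*TT^*\|\le\|zP_fzP_gz\|.$$

Add to each species a particle labelled $1$. Let $\tau$ and $\tau'$ exchange particles $0$ and $1$ of the first and second species respectively. Compressing $\tau$ to the state $f$ of the added particle gives $P_f$, and compressing $\tau'$ to the state $g$ gives $P_g$. So, with $z_{ij}=\chi(Z_{ij})$, the operator $zP_fzP_gz$ is a compression of

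$$z_{00}\,\tau\,z_{00}\,\tau'z_{00}=\tau\,z_{10}z_{00}z_{01}\,\tau'.$$

This does not depend on $f,g$, and its norm tends to zero by (a). The second limit follows by applying the first to $\chi^2$, since $\|z|f\rangle|g\rangle\|^2\le\|P_fz^2P_g\|$. $\Box$

Fix $\gamma>0$. Put $\theta_N=2\pi$ for $N\le2$, and

$$\theta_N=2\pi\max\big(0,\,1-\gamma\log(N/2)\big),\qquad N\ge2.$$

Define a unitary $W$ by

$$W|_{\mathcal H_{k,l}}=\exp\big(\mathrm i\,\theta_{k+l}\,2^{-S}\big),\qquad S=\sum_{i=1}^k\sum_{j=1}^lZ_{ij}.\tag{III.3}$$

This makes sense because $S$ commutes with the permutations of each species. The twisted field is

$$A_1^\#=a_1^\#,\qquad A_2^\#=Wa_2^\#W^*,\qquad A^\#(f\oplus g)=A_1^\#(f)+A_2^\#(g).\tag{III.4}$$

Fix a unit vector of $E$ and use it to regard $V$ as a subspace of $\mathfrak k$. Then $\mathcal L\subset\mathcal H_{1,1}$, while $C=\mathcal H_{0,0}$. Let $\{e_i\}$ be an orthonormal basis of $V$.

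**Proposition 1.** *The field $A$ is $G$-covariant, and each of $A_1,A_2$ satisfies the canonical relations exactly. For $\xi=\sum e_i\otimes e_j\otimes\xi_{ij}\in\mathcal L$,*

$$\sum_{i,j}A_1^+(e_i)A_2^+(e_j)\xi_{ij}=\xi,\qquad\sum_{i,j}A_2^+(e_j)A_1^+(e_i)\xi_{ij}=\mp\xi.\tag{III.5}$$

*Proof.* $W$ is unitary and commutes with the second-quantized action of $G$, which gives the first assertion. On $\mathcal H_{0,0}$, $\mathcal H_{1,0}$ and $\mathcal H_{0,1}$ we have $S=0$ and $W=e^{2\pi\mathrm i}=1$. On $\mathcal L$ we have $S=1$ and $W=e^{\pi\mathrm i}=-1$. Now use (III.1). $\Box$

*Remark 1.* On the $N$-particle sector $\|A^\#(f)\|\le\sqrt2\sqrt{N+1}\,\|f\|$. Hence $\mathcal D$ consists of analytic vectors, and $A(f)+A^+(f)$ is essentially self-adjoint. The results below are not caused by a domain pathology.

## IV. Commutation relations

By (III.5), the two species have exactly the wrong mutual statistics on $\mathcal L$. We now show that test functions hardly detect this.

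**Theorem 1.** *For every $\varepsilon>0$ one can choose $\gamma$ and $m$, independently of $E$, so that $\operatorname{def}(A)\le\varepsilon$.*

*Proof.* Each species is exact. Moreover $\|f_1\|\|g_2\|+\|f_2\|\|g_1\|\le\|f\|\|g\|$ for $f=f_1\oplus f_2$ and $g=g_1\oplus g_2$. Taking adjoints where necessary, it therefore suffices to prove

$$\big\|[a_1^\#(f),A_2^+(g)]_\mp\big\|\le\varepsilon\tag{IV.1}$$

for unit vectors $f,g\in\mathfrak k$. Each of these two brackets maps distinct sectors $\mathcal H_{k,l}$ into mutually orthogonal subspaces, so we may treat one sector at a time.

*Step 1: freezing the angle.* On a sector with $N$ particles the brackets involve only $\theta_{N-1},\dots,\theta_{N+2}$. Replace all of these by $\theta=\theta_N$. Each occurrence of $W$ changes by at most $d_N=\max_{|N'-N|\le2}|\theta_{N'}-\theta_N|$. Each bracket therefore changes by at most $4(N+2)d_N$.

Since $|\theta_{N+1}-\theta_N|\le2\pi\gamma/N$ for $N\ge1$, this error is $O(\gamma)$ uniformly in $N$ and $m$. Fix $\gamma$ so that it is at most $\varepsilon/2$.

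For large $N$ we have $\theta_N=0$, and the frozen brackets vanish. Only finitely many sectors remain. It suffices to show that on each of them the frozen brackets tend to zero as $m\to\infty$, uniformly in $f,g$ and $E$.

*Step 2: the frozen brackets.* Put $w(s)=\exp(\mathrm i\theta2^{-s})$, and let $B^+(g)$ be the frozen version of $A_2^+(g)$. Consider particles $0,\dots,k$ of species 1 and $0,\dots,l$ of species 2, and set

$$S_0=\sum_{i,j\ge1}Z_{ij},\qquad X=\sum_{j\ge1}Z_{0j},\qquad Y=\sum_{i\ge1}Z_{i0},\qquad Z=Z_{00}.$$

Let $\nu=(\pm1)^k\sqrt{(k+1)(l+1)}$. By (III.1), on $\mathcal H_{k,l}$,

$$\begin{aligned}a_1^+(f)B^+(g)&=\nu\,\Pi\,w(S_0+Y)\,w(S_0)^*\,|f\rangle|g\rangle,\\ B^+(g)a_1^+(f)&=\pm\nu\,\Pi\,w(S_0+X+Y+Z)\,w(S_0+X)^*\,|f\rangle|g\rangle.\end{aligned}$$

Similarly, on $\mathcal H_{k+1,l}$,

$$\begin{aligned}B^+(g)a_1(f)&=\nu\,\Pi\,\langle f|\,w(S_0+Y)\,w(S_0)^*\,|g\rangle,\\ a_1(f)B^+(g)&=\pm\nu\,\Pi\,\langle f|\,w(S_0+X+Y+Z)\,w(S_0+X)^*\,|g\rangle,\end{aligned}$$

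while these last two products vanish on $\mathcal H_{0,l}$. Define

$$\Delta=w(S_0+Y)\,w(S_0)^*-w(S_0+X+Y+Z)\,w(S_0+X)^*.$$

The norms of the two brackets are at most $|\nu|\,\|\Delta|f\rangle|g\rangle\|$ and $|\nu|\,\|\langle f|\Delta|g\rangle\|$.

*Step 3: the limit.* By Lemma 2(a), the operators $S_0,X,Y,Z$ commute modulo $\simeq$, and $XY\simeq0$. Hence $(1-2^{-X})(1-2^{-Y})\simeq0$. With $z=1-2^{-Z}$, this gives

$$2^{-X-Y-Z}-2^{-X}-2^{-Y}+1\simeq-2^{-Y}z\,2^{-X}.$$

It follows that

$$\Delta\simeq w(S_0+Y)\,w(S_0)^*\Big[1-\exp\big(-\mathrm i\theta\,2^{-S_0-Y}z\,2^{-X}\big)\Big]\simeq\sum_{p\ge1}\alpha_pz^p\beta_p,\tag{IV.2}$$

where

$$\alpha_p=-\frac{(-\mathrm i\theta)^p}{p!}\,w(S_0+Y)\,w(S_0)^*\,2^{-p(S_0+Y)},\qquad\beta_p=2^{-pX}.$$

The operator $\alpha_p$ does not act on particle $0$ of species 1, so it commutes with $\langle f|$. The operator $\beta_p$ does not act on particle $0$ of species 2, so it commutes with $|g\rangle$. Thus

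$$\big\|\langle f|\Delta|g\rangle\big\|\le\sum_{p\ge1}\frac{\theta^p}{p!}\big\|\langle f|z^p|g\rangle\big\|+o(1).$$

This tends to zero uniformly, by Lemma 2(b) and dominated convergence. Since also $\Delta\simeq\sum_p\alpha_p\beta_pz^p$, the same lemma gives $\|\Delta|f\rangle|g\rangle\|\to0$ uniformly. This proves (IV.1) for large $m$. $\Box$

## V. Absence of deforming maps

The sums in (III.5) have very many terms, so a small change in each $A^+(e_i)$ might be expected to change them completely. Lemma 1(a) prevents this.

Let $\mathcal K$ be a Hilbert space. Let $x(f):C\to\mathcal K$ depend linearly, and $y(f):\mathcal L\to\mathcal K$ antilinearly, on $f\in V$. Put $\|x\|=\sup_{\|f\|=1}\|x(f)\|$, and likewise for $y$. Define

$$\begin{aligned}\Phi_1(y,x)&=\frac1{\dim\mathcal L}\sum_\xi\sum_{i,j}\langle y(e_j)\xi,\,x(e_i)\xi_{ij}\rangle,\\ \Phi_2(y,x)&=\frac1{\dim\mathcal L}\sum_\xi\sum_{i,j}\langle y(e_i)\xi,\,x(e_j)\xi_{ij}\rangle,\end{aligned}\tag{V.1}$$

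where $\xi$ runs over an orthonormal basis of $\mathcal L$. Both are normalized traces of sesquilinear forms on $\mathcal L$, so they do not depend on that basis.

**Lemma 3.** *$|\Phi_s(y,x)|\le\|y\|\,\|x\|$ for $s=1,2$.*

*Proof.* By symmetry we may take $s=1$. Define a linear map $\hat x:\mathcal L\to V\otimes\mathcal K$ by

$$\hat x\xi=\sum_{i,j}e_j\otimes x(e_i)\xi_{ij}.$$

If $\xi_{ij}=f_i\zeta_j$ with $\|\xi\|=\|f\|=1$, then $\|\hat x\xi\|^2=\sum_j\|x(f)\zeta_j\|^2\le\|x\|^2$. The first basis of Lemma 1(a) therefore gives

$$\sum_\xi\|\hat x\xi\|^2\le\|x\|^2\dim\mathcal L.\tag{V.2}$$

The left side is a trace, so (V.2) holds in every orthonormal basis.

Now use the second basis. If $\xi_{ij}=g_j\zeta_i$ with $\|\xi\|=\|g\|=1$, then $\hat x\xi=g\otimes u$, where $u=\sum_ix(e_i)\zeta_i$. Hence

$$\Big|\sum_{i,j}\langle y(e_j)\xi,x(e_i)\xi_{ij}\rangle\Big|=|\langle y(g)\xi,u\rangle|\le\|y\|\,\|\hat x\xi\|.$$

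Sum over $\xi$, and apply the Cauchy–Schwarz inequality and (V.2). $\Box$

We can now prove the main theorem.

**Theorem 2.** *Let $\varepsilon>0$.*

*(a) In both the Weyl and the Clifford case there is an integer $n$ with the following property. For every unitary representation $E\ne0$ of any group $G$, there is a $G$-covariant field $A$ over $\mathbb C^n\otimes E$, acting on a finite multiple of Fock space, such that*

$$\operatorname{def}(A)\le\varepsilon,\qquad\operatorname{dist}(A)\ge\sqrt2-1.$$

*In the Clifford case with $\dim E<\infty$, it acts on a finite-dimensional space.*

*(b) In the Weyl case there is a field over $\ell^2$ with defect at most $\varepsilon$ and $\operatorname{dist}=\infty$.*

*Proof.* (a) Take the field of Theorem 1, with $n=2\cdot3^m$. Restrict its creators to $C$ and its annihilators to $\mathcal L$. The four resulting families have norm at most $1$. By (III.5),

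$$\Phi_1(A_2,A_1^+)\mp\Phi_2(A_1,A_2^+)=\mp2.\tag{V.3}$$

Let $(c,I)$ be a deforming map of size $\delta$, and let $c_1,c_2$ be the two species of $c$. Composing all four families with the isometry $I$ does not change (V.3). On the other hand, (II.1) gives term by term

$$\Phi_1(c_2I,c_1^+I)\mp\Phi_2(c_1I,c_2^+I)=0.\tag{V.4}$$

By (II.2) and Lemma 3, each term of (V.4) differs from the corresponding term of (V.3) by at most $2\delta+\delta^2$. Hence $1\le2\delta+\delta^2$, that is, $\delta\ge\sqrt2-1$.

(b) Take $E=\ell^2$ and a conjugation $f\mapsto\bar f$ of $\mathfrak h$ that preserves both species. For $\lambda\ge1$ and $\mu=\sqrt{\lambda^2-1}$, apply the Bogoliubov transformation

$$B^+(f)=\lambda A^+(f)+\mu A(\bar f).$$

Expanding the commutators gives $\operatorname{def}(B)\le(\lambda+\mu)^2\operatorname{def}(A)$. By Theorem 1 we can choose $A$, depending on $\lambda$, so that $\operatorname{def}(B)\le\varepsilon$.

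On $C$ we have $B_s^+(f)=\lambda A_s^+(f)$. On $\mathcal L$ we have $B_s(f)=\lambda A_s(f)+\mu A_s^+(\bar f)$. The second term takes values in the three-particle sector and does not contribute to (V.1). So (V.3) holds for $B$ with right side $\mp2\lambda^2$.

The restricted creators of $B$ have norm $\lambda$, and the restricted annihilators have norm at most $(\lambda^2+2\mu^2)^{1/2}\le2\lambda$. The argument of (a) now gives $\lambda^2\le3\lambda\delta+\delta^2$, whence $\operatorname{dist}(B)\ge\lambda/4$.

Identify each $\mathfrak h$ with $\ell^2$, and take the direct sum of these fields for $\lambda=1,2,\dots$. Its defect is at most $\varepsilon$. A deforming map for the sum would restrict to one of the same size for each summand, so none exists. $\Box$

*Remark 2.* The proof uses (II.2) only on vectors with at most two particles. It therefore also excludes deforming maps that are required to be close to the identity only at low particle number.

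*Remark 3.* Approximate $*$-homomorphisms of finite-dimensional $C^*$-algebras are close to exact ones, uniformly in the dimension [18]. Theorem 2 shows that the analogue for Jordan algebras is false.

Take the Clifford case with $E=\mathbb C$. Let $J=\mathbb R\oplus\mathfrak h$ be the real spin factor, with $f^2=\|f\|^2$ and $\|t+f\|=|t|+\|f\|$. The unital map $\psi(t+f)=t+A(f)+A^+(f)$ takes values in Hermitian matrices and satisfies $\|\psi(x)^2-\psi(x^2)\|\le2\varepsilon\|x\|^2$. A Jordan homomorphism $\pi$ into the same Hermitian matrices with $\|\pi-\psi\|<1$ is unital, so it defines an exact field $c^+(f)=\frac12(\pi(f)-\mathrm i\pi(\mathrm if))$. Hence $\|\pi-\psi\|\ge\sqrt2-1$.

## VI. Representation theory: the vacuum

In this section we consider the Clifford case. For finitely many exact modes, every representation contains a vacuum and is determined by its space of vacua. Theorem 2 shows that closeness to this standard form is lost under small deformations. We now show that the existence of a vacuum survives if there is a trace, in particular for matrices.

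The idea of deducing a norm bound from an index is due to Vafa and Witten [19]. The operator used below is a version of the Bott–Dirac operator [20]. Topological restrictions on linear spaces of invertible matrices go back to Ref. [21].

We use the following standard facts [22, Ch. 17]. An adjointable operator between standard Hilbert $\mathfrak A$-modules that is invertible modulo compact operators has an index in $K_0(\mathfrak A)$. The index is additive, is invariant under compact perturbations, and vanishes on invertible operators. For an ordinary Fredholm operator $T$, the index of $1\otimes T$ is $\operatorname{ind}(T)[1]$.

**Theorem 3.** *Let $A$ be a field with values in a unital $C^*$-algebra $\mathfrak A$ that has a tracial state. Put $\psi(f)=A(f)+A^+(f)$. If $\psi(f)^2\ge\beta\|f\|^2$ for all $f$, with $\beta>0$, then there is a state $\omega$ on $\mathfrak A$ such that*

$$\omega\big(A(f)A^+(f)\big)\ge\beta\|f\|^2\qquad\text{for all }f\in\mathfrak h.\tag{VI.1}$$

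*In particular, if $\operatorname{def}(A)\le\varepsilon<\frac12$, there is a state such that*

$$\omega\big(A^+(f)A(f)\big)\le3\varepsilon\|f\|^2\qquad\text{for all }f\in\mathfrak h.\tag{VI.2}$$

Exact Fermi fields show that the constant in (VI.1) is optimal.

*Proof.* If $\operatorname{def}(A)\le\varepsilon$, we may take $\beta=1-2\varepsilon$. Then (VI.2) follows from (VI.1) and (I.2).

To prove (VI.1) we may assume $\mathfrak h=\mathbb C^n$, by weak$^*$ compactness of the state space. Apply the minimax theorem to states on $\mathfrak A$ and density matrices on $\mathbb C^n$. It reduces the claim to

$$\|K\|\ge\beta,\qquad K=\sum_k\lambda_kA_kA_k^+,$$

where $A_k=A(e_k)$ for an arbitrary orthonormal basis, $\lambda_k\ge0$ and $\sum\lambda_k=1$. By continuity we may take all $\lambda_k>0$. Suppose that $\|K\|<\beta$.

Represent $\mathfrak A$ faithfully and unitally on a Hilbert space $H$. Let $\mathcal B$ be the Bargmann space of entire functions on $\mathbb C^n$, with Gaussian probability measure $d\mu$. Put $b_k=\partial/\partial z_k$, $b_k^+=z_k$ and $M=\sum b_k^+b_k$. On $H$-valued polynomials define

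$$D=\sum_k\sqrt{\lambda_k}\,\big(A_k^+\otimes b_k+A_k\otimes b_k^+\big).$$

Moving every $b_j$ to the left of every $b_k^+$ gives

$$D^2+K=\sum_{j,k}\sqrt{\lambda_j\lambda_k}\,\Big(A_j^+A_k^+\otimes b_jb_k+A_jA_k\otimes b_j^+b_k^++[A_j^+,A_k]_+\otimes b_jb_k^+\Big).$$

The right side is the Toeplitz operator with symbol $\psi(f_z)^2$, where $f_z=\sum\sqrt{\lambda_k}\,\bar z_ke_k$. Consequently

$$\begin{aligned}\|D\zeta\|^2&=\int\|\psi(f_z)\zeta(z)\|^2d\mu(z)-\langle\zeta,K\zeta\rangle\\&\ge\beta\sum_k\lambda_k\|b_k\zeta\|^2+(\beta-\|K\|)\|\zeta\|^2\ \ge\ r\,\langle\zeta,(M+1)\zeta\rangle\end{aligned}\tag{VI.3}$$

for some $r>0$.

Polynomials are analytic vectors for $D$, so $D$ is essentially self-adjoint. By (VI.3) its range is then dense. The bounded operator $F=D(M+1)^{-1/2}$ is thus bounded below and has dense range. It is therefore invertible on $H\otimes\mathcal B$, and hence in the spatial $C^*$-tensor product $\mathfrak A\otimes B(\mathcal B)$. It reverses the parity $(-1)^M$. Its two parts $F_+$ (even to odd) and $F_-$ (odd to even) are both invertible.

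For comparison, take exact fermions $a_k$ on $\Lambda\mathbb C^n$, with number operator $N$, and put

$$D'=\sum_k\big(a_k^+\otimes b_k+a_k\otimes b_k^+\big),\qquad F'=D'(M+1)^{-1/2}.$$

Here $D'^2=N+M$. So $F'$ is Fredholm, and its kernel and cokernel are both spanned by the joint vacuum, which is even. Hence $\operatorname{ind}F'_+=1$ and $\operatorname{ind}F'_-=-1$.

Let $F$ and $F'$ act on the module $\mathfrak A\otimes\Lambda\mathbb C^n\otimes\mathcal B$. Their coefficients $A_k^\#$ and $a_j^\#$ commute, since they act on different tensor factors. The operators $b_k^\#(M+1)^{-1/2}$ commute with one another modulo compact operators. Hence $F_-F'_+-F'_-F_+$ is compact. Taking indices gives $[1]=-[1]$ in $K_0(\mathfrak A)$. Applying the tracial state gives $1=-1$, a contradiction. $\Box$

Interchanging creators and annihilators gives a field over $\bar{\mathfrak h}$ with the same defect. So under the hypotheses of (VI.2) there is also an approximately filled Fermi sea, that is, a state with

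$$\omega\big(A^+(f)A(f)\big)\ge(1-2\varepsilon)\|f\|^2\qquad\text{for all }f\in\mathfrak h.\tag{VI.4}$$

The next theorem shows that the trace cannot be dispensed with, even under the largest possible covariance group. Its proof uses an Eilenberg swindle.

**Theorem 4.** *For every $\mathfrak h\neq0$ and every integer $p\ge2$ there is a $U(\mathfrak h)$-covariant field $A$ such that, for every finite orthonormal set $\{e_i\}$,*

$$\operatorname{def}(A)\le\frac{20}{\sqrt{p+1}},\qquad\sum_iA^+(e_i)A(e_i)\le p+1.$$

If $\dim\mathfrak h=\infty$, every state then has $\omega(A^+(e_i)A(e_i))\to0$ along any orthonormal sequence, so (VI.4) fails.

*Proof.* Write $\Lambda^r=\Lambda^r\mathfrak h\subset\mathfrak h^{\otimes r}$, and let $J_r:\Lambda^{r+1}\to\Lambda^r\otimes\mathfrak h$ be the isometric inclusion. The operators $a^\#(f)$ will always act on the factor $\Lambda^r$, and $f,g$ will be unit vectors. For $r\ge1$, expanding the antisymmetrizers gives

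$$a(f)J_r=\sqrt{\tfrac r{r+1}}\,J_{r-1}a(f),\qquad J_ra^+(f)\xi=\sqrt{\tfrac r{r+1}}\,a^+(f)J_{r-1}\xi+\frac{(-1)^r}{\sqrt{r+1}}\,\xi\otimes f\quad(\xi\in\Lambda^r).$$

Thus $J_r$ and $J_{r-1}$ intertwine $a(f)$ and $a^+(f)$ up to an error $\eta_r=2/\sqrt{r+1}$. The projections $P_r=J_rJ_r^*$ therefore satisfy $\|P_ra^+(f)-a^+(f)P_{r-1}\|\le2\eta_r$.

Let $s$ be the unilateral shift on $\ell^2$, and let $\delta_0$ be the basis vector orthogonal to its range. Define

$$U_r:\Lambda^{r+1}\oplus(\Lambda^r\otimes\mathfrak h\otimes\ell^2)\to\Lambda^r\otimes\mathfrak h\otimes\ell^2,$$

$$U_r(\xi\oplus\zeta)=J_r\xi\otimes\delta_0+\big(P_r\otimes s+(1-P_r)\otimes1\big)\zeta.$$

This operator is unitary, and the estimates above give

$$\|U_ra^+(f)-a^+(f)U_{r-1}\|\le\eta_r+2\eta_r\|s-1\|\le5\eta_r.\tag{VI.5}$$

Let $\mathcal T$ be the full Fock space over $\mathfrak h\otimes\ell^2$, so that $\mathcal T=\mathbb C\oplus(\mathfrak h\otimes\ell^2\otimes\mathcal T)$. Put $\mathcal G_r=\bigoplus_{j\le r}\Lambda^j\otimes\mathcal T$. Then

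$$\mathcal G_{r+1}=\big[\mathcal G_{r-1}\oplus(\Lambda^r\otimes\mathbb C)\big]\ \oplus\ \big[\Lambda^{r+1}\oplus(\Lambda^r\otimes\mathfrak h\otimes\ell^2)\big]\otimes\mathcal T.$$

Define a unitary $\hat U_r:\mathcal G_{r+1}\to\mathcal G_r$ as the identity on the first summand and $U_r\otimes1$ on the second. The operator $a^+(f)$ maps each of the two summands of $\mathcal G_r$ into the corresponding summand of $\mathcal G_{r+1}$. Hence (VI.5) holds for $\hat U_r$ too.

On $\mathcal G_p$ set

$$A^+(f)=\hat U_p\,a^+(f),\qquad\tilde A^+(f)=a^+(f)\,\hat U_{p-1}.$$

These are contractions and differ by at most $5\eta_p$. The exact anticommutation relations give

$$A(f)A^+(g)+\tilde A^+(g)\tilde A(f)=\langle f,g\rangle,\qquad A^+(f)\tilde A^+(g)+A^+(g)\tilde A^+(f)=0.$$

Replacing $\tilde A$ by $A$ shows that $\operatorname{def}(A)\le10\eta_p$.

Finally, $\sum_iA^+(e_i)A(e_i)=\hat U_p\big(\sum_ia^+(e_i)a(e_i)\big)\hat U_p^*$. The inner sum acts on $\mathcal G_{p+1}$, where it is at most $p+1$. Covariance holds because $\hat U_p$ intertwines the natural actions of $U(\mathfrak h)$. $\Box$
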